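# Steenrod's problem for Artin representations

Claude

*Autonomous unpublished manuscript*

**Abstract.** To twist a cohomology theory by an Artin representation, one first lifts the representation to a Moore spectrum with a group action. Such lifts exist for monomial representations. Elmanto and Zhang posed the problem of constructing them in general. We show that this is impossible, however the lattice and the coefficient field are chosen.

A faithful irreducible two-dimensional representation lifts exactly when it is dihedral. The reflection representation of an irreducible Weyl group lifts exactly when the type is classical or $\mathsf G_2$. There are counterexamples at every prime. The obstructions come from Steenrod operations on homotopy fixed point spectra.

**Keywords.** Equivariant Moore spectra, Artin $L$-functions, Steenrod's problem.

**Contents.** 1. Moore spectra and homotopy eigen-spectra. 2. Obstructions to the existence of Moore spectra. 3. Computations. 4. Enlarging the Galois group. Appendix A. Lattices over orders.

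---

A Dirichlet character $\chi$ makes $\mathbb Z[\chi]$ into a representation of $G=(\mathbb Z/N)^\times$. Using a construction of Rezk, Zhang [Z] lifted it to a Moore spectrum $M(\mathbb Z[\chi])$ with a $G$-action. He then formed the **homotopy eigen-spectra**
$$R^{h\chi}=\operatorname{Map}(M(\mathbb Z[\chi]),R)^{hG}.$$
When $R$ is a $J$-spectrum, their homotopy groups are related to the denominators of Dirichlet $L$-values.

Elmanto and Zhang [EZ] brought this idea to algebraic $K$-theory. Let $F'/F$ be a $G$-Galois extension of totally real fields, and let $\rho\colon G\to \mathrm{GL}_N(\mathcal O_E)$ be a sum of representations induced from characters of degree one. They construct a Moore spectrum $M(\rho)$ and prove, up to signs and powers of $2$, that
$$\mathrm{Norm}_{E/\mathbb Q}\,L(\rho,1-2n)=\frac{\#\pi^G_{4n-2}(K(\mathcal O_{F'})\wedge M(\rho))}{\#\pi^G_{4n-1}(K(\mathcal O_{F'})\wedge M(\rho))}.$$
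Under "Future work" they pose the problem of constructing $M(\rho)$ for every $\rho$. Their generalized Quillen–Lichtenbaum conjecture is stated in terms of this spectrum. The problem is to fill in the last entry below.

| **$L$-function** | **Representation** | **Moore spectrum** |
|---|---|---|
| Dirichlet | character $\chi$ | $M(\mathbb Z[\chi])$ |
| monomial Artin | $\operatorname{Ind}_H^G\chi$ | $G_+\wedge_H M(\mathbb Z[\chi])$ |
| general Artin | $\rho$ | ? |

This is a form of Steenrod's problem, which asks whether a given $\mathbb Z[G]$-module is the homology of a Moore space with a $G$-action. Carlsson [C] used Steenrod operations to find modules that are not. Benson and Habegger [BH] expressed his obstruction through support varieties. Vogel [V] and Assadi [A] treated further groups, including non-abelian ones.

Those results exclude particular modules. An $L$-function depends only on a character, so here one is free to change the lattice. This freedom matters: every representation of a $p$-group is monomial, so no counterexample for a $p$-group survives it.

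We call $\rho$ **realizable** if some lattice in some nonzero multiple of $\rho$ has a Moore spectrum. We call it **realizable at $p$** if this holds after $p$-completion (Definition 1.1). We show that the problem of Elmanto and Zhang has a negative answer, already for the smallest non-monomial group $\mathrm{SL}_2(\mathbb F_3)$.

**Theorem (3.1).** *A faithful, absolutely irreducible representation $\rho\colon G\to\mathrm{GL}_2(E)$ is realizable if and only if it is dihedral. Tetrahedral, octahedral and icosahedral representations are not realizable at $2$.*

In particular, the Galois representation of a weight one newform, viewed on its finite image, is realizable only when the form is dihedral.

**Theorem (3.5).** *The reflection representation of an irreducible Weyl group is realizable if and only if the type is $\mathsf A_n,\mathsf B_n,\mathsf C_n,\mathsf D_n$ or $\mathsf G_2$.*

The conjecture in [EZ] ignores powers of $2$, so one might hope to construct $M(\rho)$ after inverting a few primes. This fails as well.

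**Theorem (3.7).** *For every prime $p$, some Galois extension of totally real fields has an absolutely irreducible representation that is not realizable at $p$.*

For $p\ge5$ the example is a Weil representation of $\mathrm{SL}_2(\mathbb F_p)$ twisted by a character of order $p$. Finally, Theorem 4.2 gives Artin representations that have no finite Moore spectrum for *any* finite Galois extension through which they factor.

The method is to smash a Moore spectrum with $H\mathbb F_p$ and take homotopy fixed points, which resembles Zhang's eigen-spectrum construction with $H\mathbb F_p$ in place of the $J$-spectrum. The result computes the group cohomology of the lattice, which thereby acquires Steenrod operations. We draw two constraints from these operations, one for elementary abelian groups and one for the quaternion group. We then show that the full group $G$ leaves so few lattices that all of them violate a constraint.

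| **Group** | **Degree of $\rho$** | **Prime** | **Detecting subgroup** |
|---|---|---|---|
| projectively $A_4,S_4,A_5$ | $2$ | $2$ | $Q_8$ |
| $W(\mathsf F_4)$ | $4$ | $2$ | $Q_8$ |
| $W(\mathsf E_6),W(\mathsf E_7),W(\mathsf E_8)$ | $6,7,8$ | $2$ | $C_2^4$ |
| $W(\mathsf E_8)$ | $8$ | $3$ | $C_3^4$ |
| $C_p\times\mathrm{SL}_2(\mathbb F_p)$ | $(p-1)/2$ | $p\ge5$ | $C_p^2$ |

### Notations and conventions

- Groups are finite, and $E$ is a number field.
- A *$G$-spectrum* is a functor from $BG$ to spectra. Our non-existence results therefore also apply to genuine $G$-spectra.
- A *finite $G$-spectrum* is a compact genuine $G$-spectrum.
- $S^0_p$ is the $p$-complete sphere, and $\Bbbk$ is an algebraic closure of $\mathbb F_p$.
- $C_n$ is the cyclic group of order $n$, and $\sigma$ is the sign representation of $C_2$.

## 1. Moore spectra and homotopy eigen-spectra

### 1.1. Realizable representations

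**Definition 1.1.** A **Moore spectrum** for a $\mathbb Z[G]$-lattice $L$ is a $G$-spectrum $X$ with $\pi_0X\cong L$ whose underlying spectrum is a finite wedge of copies of $S^0$. Replacing $\mathbb Z$ and $S^0$ by $\mathbb Z_p$ and $S^0_p$ defines a **$p$-adic Moore spectrum**.

A **lattice** in an $E$-linear representation is a full $G$-stable $\mathcal O_E$-lattice. A representation $\rho$ is **realizable** if, for some $m\ge1$, some lattice $L$ in $\rho^{\oplus m}$ has a Moore spectrum. It is **realizable at $p$** if $L\otimes\mathbb Z_p$ has a $p$-adic Moore spectrum for some such $L$.

We do not ask that $\mathcal O_E$ act on $X$. Allowing multiples of $\rho$ includes all finite extensions of the coefficient field.

A connective $G$-CW spectrum with homology $L$ concentrated in degree zero, as in [EZ], gives a Moore spectrum in this sense. Completing at $p$ gives a $p$-adic one. The same is true if we start from a Moore spectrum for $L[1/N]$ with $p\nmid N$.

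**Proposition 1.2** ([Z, §3.3], [EZ]). *Suppose $\rho\otimes_E\mathbb C$ is a sum of representations induced from characters of degree one. Then $\rho$ is realizable by a finite $G$-spectrum.*

*Proof.* After enlarging $E$, we have $\rho=\bigoplus_i\operatorname{Ind}_{H_i}^G\chi_i$. Each $\mathbb Z[\chi_i]$ has a finite Moore $H_i$-spectrum by [Z, §3.3]. The $\mathbb Z[\chi_i]$-module $\mathcal O_E$ is projective, and class groups are finite, so $\mathcal O_E^{\oplus m}$ is free over every $\mathbb Z[\chi_i]$ for a suitable $m$. Now take wedges and induce. ∎

The next observation shows that no obstruction can be seen in a Grothendieck group.

**Proposition 1.3.** *For every $\rho$ there are $m\ge1$ and $n\ge0$ such that $\rho^{\oplus m}\oplus E[G]^{\oplus n}$ is realizable by a finite $G$-spectrum.*

*Proof.* Enlarge $E$. Brauer induction gives $\rho\oplus\rho^-\cong\rho^+$, with $\rho^\pm$ as in Proposition 1.2. Choose lattices $L^\pm$ in $(\rho^\pm)^{\oplus m}$ with finite Moore spectra $X^\pm$.

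A surjection $\mathcal O_E[G]^{\oplus n}\to L^-$ is induced by a map to $X^-$ from a finite wedge of copies of $\Sigma^\infty G_+$. Its fiber $Y$ is a Moore spectrum for the kernel. Then $X^+\vee Y$ is a Moore spectrum for a lattice in $\rho^{\oplus m}\oplus E[G]^{\oplus n}$. ∎

### 1.2. Eigen-spectra of the Eilenberg–MacLane spectrum

**Construction 1.4.** For a $G$-spectrum $X$, set
$$\mathcal H^*(G;X)=\pi_{-*}\,(H\mathbb F_p\wedge X)^{hG}.$$
If $X$ is a Moore spectrum, this is the homotopy of the eigen-spectrum $\operatorname{Map}(DX,H\mathbb F_p)^{hG}$, where $DX$ is the Spanier–Whitehead dual.

**Proposition 1.5.** *Suppose $H_*(X;\mathbb F_p)$ is a module $M$ concentrated in degree zero. Then $\mathcal H^*(G;X)\cong H^*(G;M)$, and the Steenrod algebra acts on these groups. The action is natural in $X$ and commutes with restriction to subgroups. It satisfies the Cartan formula for the pairings*
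$$\mathcal H^*(G;X)\otimes\mathcal H^*(G;X')\to\mathcal H^*(G;X\wedge X'),$$
*and in particular for the action of $H^*(G;\mathbb F_p)$.*

*Proof.* The spectrum $H\mathbb F_p\wedge X$ has a single homotopy group. Its homotopy fixed points therefore compute group cohomology, compatibly with products and restriction.

A Steenrod operation is a map $H\mathbb F_p\to\Sigma^nH\mathbb F_p$, and smashing it with $X$ gives a $G$-map. The Cartan formula is an identity between maps out of $H\mathbb F_p\wedge H\mathbb F_p$. Since $G$ acts trivially on this spectrum, the identity persists after smashing with $X\wedge X'$ and taking homotopy fixed points. ∎

## 2. Obstructions to the existence of Moore spectra

### 2.1. Elementary abelian groups

Let $A\cong C_p^r$ have basis $g_1,\dots,g_r$. For $\alpha\in\Bbbk^r$, put
$$u_\alpha=\sum_i\alpha_i(g_i-1)\in\Bbbk[A].$$
Then $u_\alpha^p=0$. Call $\alpha$ **irrational** if its coordinates are linearly independent over $\mathbb F_p$.

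Let $x_1,\dots,x_r\in H^1(A;\mathbb F_p)$ be the dual basis. Set $y_i=\beta x_i$ for odd $p$, and $y_i=x_i$ for $p=2$. Let $S=\mathbb F_p[y_1,\dots,y_r]$, and let $\delta\in S$ be the product of all nonzero linear forms. Thus $\alpha$ is irrational exactly when $\delta(\alpha)\ne0$.

We use two classical results.

- **Serre** [S]. If a homogeneous ideal of $S$ is closed under the reduced powers (the squares when $p=2$), then its zero locus in $\Bbbk^r$ is a union of linear subspaces defined over $\mathbb F_p$.
- **Avrunin–Scott** [AS]; see also [B, §5.8]. Let $C$ be a finite-dimensional $\mathbb F_p[A]$-module, and let $f\in S$ be homogeneous of positive degree. If $H^*(A;C)[1/f]=0$ and $f(\alpha)\neq0$, then $C\otimes\Bbbk$ is free over $\Bbbk[u_\alpha]/(u_\alpha^p)$.

The usual Frobenius twist in the second statement has no effect, because $f$ has coefficients in $\mathbb F_p$.

The following theorem sharpens the condition on supports in [C, BH]. For finite complexes it is closely related to the localization theorem; compare [DW]. We make no finiteness assumption on the action.

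**Theorem 2.1.** *Let $X$ be an $A$-spectrum whose mod $p$ homology is a finite-dimensional module $M$ concentrated in one degree. Then the Jordan type of $u_\alpha$ on $M\otimes\Bbbk$ is the same for all irrational $\alpha$, and its blocks have sizes in $\{1,p-1,p\}$.*

*Proof.* After a shift, $M$ lies in degree zero. The $S$-module $\mathcal M=H^*(A;M)$ is finitely generated. It carries the Steenrod operations of Proposition 1.5.

*Step 1: $\mathcal M[1/\delta]$ is projective over $S[1/\delta]$.* Consider the total operation $\sum_i P^i\tau^i$, with $Sq^i$ in place of $P^i$ when $p=2$. It is the identity modulo $\tau$. It therefore defines an automorphism of $S[[\tau]]$ and a semilinear automorphism of
$$\mathcal M[[\tau]]=\mathcal M\otimes_SS[[\tau]].$$
Fitting ideals commute with base change, so each Fitting ideal of $\mathcal M$ is closed under the $P^i$.

Let $n$ be the rank of $\mathcal M$. Then $\operatorname{Fitt}_{n-1}\mathcal M=0$ and $\operatorname{Fitt}_n\mathcal M\neq0$. By Serre's theorem and the Nullstellensatz, $\operatorname{Fitt}_n\mathcal M$ contains a power of $\delta$. Hence $\mathcal M[1/\delta]$ is locally free.

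*Step 2: the exterior classes.* Let $p$ be odd. The Milnor operations $Q_0,\dots,Q_{r-1}$ anticommute, square to zero, and satisfy the Leibniz rule. Up to a sign depending on $i$, they satisfy $Q_ix_j=y_j^{p^i}$. They also kill the $y_j$, so they act $S$-linearly on $\mathcal M$.

The Moore determinant $\det(y_j^{p^i})$ is a product of nonzero linear forms. So suitable $S[1/\delta]$-linear combinations $D_1,\dots,D_r$ of the $Q_i$ act on $\mathcal M[1/\delta]$ with
$$D_jx_l+x_lD_j=\delta_{jl},\qquad D_jD_l+D_lD_j=0,$$
where $\delta_{jl}$ is the Kronecker symbol. The operators $x_j,D_j$ thus give an action of the matrix algebra $\operatorname{End}\Lambda(x_1,\dots,x_r)$. Consequently
$$\mathcal M[1/\delta]\cong\Lambda(x_1,\dots,x_r)\otimes\mathcal M_0,\qquad \mathcal M_0=\bigcap_j\ker D_j.$$
By Step 1, $\mathcal M_0$ is a graded projective $S[1/\delta]$-module. When $p=2$, simply put $\mathcal M_0=\mathcal M[1/\delta]$.

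*Step 3: restriction to $u_\alpha$.* Fix an irrational $\alpha$. A finitely generated graded projective module is graded free near any homogeneous prime. So there is a homogeneous multiple $f$ of $\delta$, with $f(\alpha)\ne0$, such that $\mathcal M[1/f]$ is free over $H^*(A;\mathbb F_p)[1/f]$ on homogeneous elements. Clearing denominators, we may take these elements in $\mathcal M$. Let their degrees be $n_1,\dots,n_s$.

They define a map in the stable module category
$$\bigoplus_j\Omega^{n_j}\mathbb F_p\longrightarrow M.$$
Its cone $C$ satisfies $H^*(A;C)[1/f]=0$. By the Avrunin–Scott theorem, the map becomes a stable isomorphism over $\Bbbk[u_\alpha]/(u_\alpha^p)$.

Over this algebra, $\Omega^n\Bbbk$ is stably a block of size $1$ for even $n$ and of size $p-1$ for odd $n$. So all remaining blocks of $M\otimes\Bbbk$ have size $p$. For odd $p$, the numbers of even and odd $n_j$ are the ranks of the even and odd parts of $\mathcal M_0$. For $p=2$, the number $s$ is the rank of $\mathcal M_0$. These ranks do not depend on $\alpha$. ∎

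### 2.2. The quaternion group

The only involution of $Q_8$ is central, so Theorem 2.1 says little about this group. We obtain an obstruction by comparing a Moore spectrum with its dual.

Let $Z=\{\pm1\}\subset Q_8$ and $V=Q_8/Z$. Let $\mathfrak h$ be the $2$-adic Hurwitz order, on which $Q_8$ acts by left multiplication, and put $N=\mathfrak h/2$. These modules are described in Lemma A.2.

**Lemma 2.2.** *The restriction map $H^2(Q_8;N)\to H^2(Z;N)$ is zero.*

*Proof.* Write $H^*(V;\mathbb F_2)=\mathbb F_2[a,b]$ and $H^*(Z;\mathbb F_2)=\mathbb F_2[x]$. In the Hochschild–Serre spectral sequence for $Z\to Q_8\to V$ with trivial coefficients, we have
$$d_2x=a^2+ab+b^2,\qquad d_3x^2=Sq^1(a^2+ab+b^2)=ab(a+b).$$

By Lemma A.2, $N$ is an extension of $\mathbb F_4$ by $\mathbb F_4$, classified by an injective homomorphism $\ell\colon V\to\mathbb F_4$. As a linear form, $\ell$ is proportional to $a+\lambda b$ with $\lambda\in\mathbb F_4\setminus\mathbb F_2$. It is not a zero divisor, so
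$$H^*(V;N)=\mathbb F_4[a,b]/(\ell).$$
The inclusion $\mathbb F_4\to N$ thus induces a surjection on $E_2$-pages.

The form $\ell$ divides $a^2+ab+b^2$, so $d_2=0$ with coefficients in $N$. It does not divide $ab(a+b)$, so $d_3$ is nonzero on the generator $x^2$ of $E_3^{0,2}\cong\mathbb F_4$. Hence $E_\infty^{0,2}=0$, and this group is the image of the restriction map. ∎

**Theorem 2.3.** *Let $L$ be a nonzero $\mathfrak h$-lattice. As a $\mathbb Z_2[Q_8]$-lattice, $L$ has no $2$-adic Moore spectrum.*

*Proof.* Suppose $X$ is one. By Lemma A.2, $M=L/2$ is a sum of copies of $N$. The group $Z$ acts trivially on $M$, so $\mathcal H^*(Z;X)=M[x]$.

On $\mathcal H^0(Z;X)=M$, the operation $Sq^1$ is the Bockstein of $0\to M\to L/4\to M\to0$. The generator of $Z$ acts on $L$ by $-1$, so
$$Sq^1m=xm\qquad(m\in M).$$
Define $\Theta\in\operatorname{End}(M)$ by
$$Sq^2m=x^2\,\Theta(m).$$
Since $Z$ is central, each element of $Q_8$ acts on $X$ by a $Z$-equivariant map. Hence $\Theta$ commutes with $Q_8$.

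We claim that $\Theta^2=0$. If $m\in M^{Q_8}$, then $Sq^2m$ is restricted from $H^2(Q_8;M)$. Lemma 2.2 gives $\Theta(m)=0$. By Lemma A.2,
$$(\mathbf i-1)M=M^{Q_8}=\ker(\mathbf i-1).$$
For any $m\in M$ we now have $(\mathbf i-1)\Theta m=\Theta(\mathbf i-1)m=0$. So $\Theta m\in M^{Q_8}$, and $\Theta^2m=0$.

The dual $X'=\operatorname{Map}(X,S^0_2)$ is a $2$-adic Moore spectrum for $L^*$, which is again an $\mathfrak h$-lattice. It gives an operator $\Theta'$ on $M^*$ with $\Theta'^2=0$.

Apply the Cartan formula to the evaluation map $X\wedge X'\to S^0_2$. For $m\in M$ and $m'\in M^*$, it gives
$$0=Sq^2\langle m,m'\rangle=x^2\big(\langle\Theta m,m'\rangle+\langle m,m'\rangle+\langle m,\Theta'm'\rangle\big).$$
Thus the transpose of $\Theta$ equals $1+\Theta'$. The first operator is nilpotent and the second is invertible. This is impossible because $M\ne0$. ∎

## 3. Computations

### 3.1. The two-dimensional case

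An irreducible finite subgroup of $\mathrm{GL}_2(\mathbb C)$ has projective image a dihedral group, $A_4$, $S_4$ or $A_5$. In the dihedral case the representation is induced from a character of degree one. We call the other three cases **exceptional**.

**Theorem 3.1.** *Let $\rho\colon G\to\mathrm{GL}_2(E)$ be faithful and absolutely irreducible. If $\rho$ is dihedral, it is realizable. If $\rho$ is exceptional, it is not realizable at $2$.*

*Proof.* The first claim follows from Proposition 1.2. Suppose $\rho$ is exceptional, and identify $G$ with its image.

The projective image contains $A_4$. Let $G_0\subseteq G$ be the preimage of this subgroup. Up to conjugacy over $\mathbb C$, we have $G_0\subset\mathbb C^\times\cdot T$, where $T$ is the binary tetrahedral group of Hurwitz units. Moreover $G_0$ and $T$ have the same projective image. Therefore
$$[G_0,G_0]=[T,T]=Q_8.$$

Let $w=(-1+\mathbf i+\mathbf j+\mathbf k)/2\in T$. Some $g\in G_0$ has the form $g=cw$ with $c$ a root of unity. Since $w$ has trace $-1$, we get $c=-\operatorname{tr}\rho(g)\in\mathcal O_E^\times$.

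Let $L$ be any lattice in a nonzero multiple of $\rho$. It is stable under $\mathbf i$, $\mathbf j$ and $w=c^{-1}g$. So the action of $Q_8$ on $L\otimes\mathbb Z_2$ extends to an action of $\mathfrak h$. Now apply Theorem 2.3. ∎

### 3.2. The case $p\ge5$

Put $d=(p-1)/2$, so that $2\le d<p-1$. Let $\zeta$ be a primitive $p$-th root of unity.

The odd part $\omega$ of a Weil representation of $\mathrm{SL}_2(\mathbb F_p)$ has degree $d$ and is defined over $\mathbb Q(\zeta)$ [G]. Its reduction modulo $1-\zeta$ is $\operatorname{Sym}^{d-1}(\mathbb F_p^2)$; see [Bo]. Indeed, both Brauer characters take the following values:

- $d$ at $1$, and $(-1)^{d-1}d$ at $-1$;
- $0$ on noncentral split semisimple elements;
- $-\xi^{(p+1)/2}$ on a nonsplit semisimple element with eigenvalue $\xi$.

This module is absolutely simple. A nontrivial unipotent element $g$ acts on it as a single Jordan block.

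Let $z$ generate $C_p$, and let $\chi(z)=\zeta$. Define the representation
$$\rho_p=\chi\boxtimes\omega\quad\text{of}\quad C_p\times\mathrm{SL}_2(\mathbb F_p).$$
Let $L_0$ be the $p$-completion of a lattice in $\rho_p$, and put $A=\langle z,g\rangle$.

**Lemma 3.2.** *The $A$-module $M=L_0/p$ is cyclic. For each irrational $\alpha$, the operator $u_\alpha$ on $M\otimes\Bbbk$ has a Jordan block whose size is not $1$, $p-1$ or $p$.*

*Proof.* By Nakayama's lemma, $L_0$ is cyclic over $\mathbb Z_p[\zeta][g]$. Since $g$ has order $p$, its $d$ eigenvalues are distinct. Write them as $\zeta^e$ with $e\in\Sigma\subset\{0,\dots,p-1\}$. With $s=z-1$ and $t=g-1$, we obtain
$$M\otimes\Bbbk=\Bbbk[[s,t]]/(s^{p-1},F),\qquad F=\prod_{e\in\Sigma}\big(t+1-(1+s)^e\big).$$
This module is cyclic, of dimension $d(p-1)$.

Let $u=\alpha_1s+\alpha_2t$. Since $\alpha$ is irrational, $F$ vanishes to order exactly $d$ on the line $u=0$. So the cokernel of $u$ has dimension $d$, and $u$ has $d$ Jordan blocks.

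Suppose all block sizes lie in $\{1,p-1,p\}$, with $n_1$ blocks of size $1$ and $n_p$ of size $p$. The average size is $p-1$, so $n_p=(p-2)n_1$. Then $(p-1)n_1=n_1+n_p\le d<p-1$, which forces $n_1=n_p=0$. Hence $u^{p-1}$ acts as zero, and
$$u^{p-1}=h_1s^{p-1}+h_2F$$
for some $h_1,h_2\in\Bbbk[[s,t]]$.

Substitute $t=(1+s)^e-1$ and compare coefficients of $s^{p-1}$. This gives
$$(\alpha_1+e\alpha_2)^{p-1}=h_1(0,0)\qquad\text{for all }e\in\Sigma.$$
Take distinct $e,e'\in\Sigma$. Then $\alpha_1+e\alpha_2=c(\alpha_1+e'\alpha_2)$ for some $c\in\mathbb F_p^\times$. This is a nontrivial $\mathbb F_p$-linear relation between $\alpha_1$ and $\alpha_2$, a contradiction. ∎

**Proposition 3.3.** *The representation $\rho_p$ is not realizable at $p$.*

*Proof.* By Lemma A.1, every lattice in $\rho_p^{\oplus m}$ has $p$-completion $L_0^{\oplus m}$. Restrict to $A$, and compare Lemma 3.2 with Theorem 2.1. ∎

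### 3.3. Weyl groups and the primes $2$ and $3$

Let $L$ be the root lattice of type $\mathsf E_6$ with $p=2$, or of type $\mathsf E_8$ with $p=3$. In both cases the inner product is nondegenerate modulo $p$.

The Weyl group acts absolutely irreducibly on $L/p$. To see this, take a nonzero vector $v$ in a submodule of $L\otimes\Bbbk$. It pairs nontrivially with some root $r$. The submodule contains $v-s_rv=(v,r)r$, so it contains $r$. It then contains all roots, by transitivity.

**Lemma 3.4.** *In each of these two cases there is a subgroup $A\cong C_p^4$ of the Weyl group for which the rank of $u_\alpha^{p-1}$ on $L\otimes\Bbbk$ is not constant on irrational points.*

*Proof.* It suffices to find a nonzero polynomial with no $\mathbb F_p$-linear factor whose zero locus is exactly where the rank drops. Such a polynomial vanishes at some irrational points and not at others.

**Case I: $\mathsf E_6$ and $p=2$.** In $\mathsf D_4\subset\mathsf E_6$, take the orthogonal roots $r_1,\dots,r_4$ given by $e_1\pm e_2$ and $e_3\pm e_4$. Let $A$ be generated by their reflections.

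The sum of the four roots lies in $2L$. No smaller nonempty subsum does, because $L$ is even. So the $r_i$ span a three-dimensional isotropic subspace $U\subset L/2$, and $U=U^\perp$. We have
$$u_\alpha v=\sum_i\alpha_i(v,r_i)\,r_i .$$
Thus $u_\alpha$ factors through a map $U^*\to U$. In the basis $r_1,r_2,r_3$, its matrix is $\operatorname{diag}(\alpha_1,\alpha_2,\alpha_3)+\alpha_4J$, where $J$ has all entries $1$. The determinant is
$$\alpha_1\alpha_2\alpha_3+\alpha_4(\alpha_1\alpha_2+\alpha_1\alpha_3+\alpha_2\alpha_3).\tag{3.1}$$
This cubic is irreducible, since it is linear in $\alpha_4$ with coprime coefficients.

**Case II: $\mathsf E_8$ and $p=3$.** Take $\mathsf A_2^4\subset L$, and let $g_i$ be a rotation of order three in the $i$-th plane. The subgroup
$$C=L/\mathsf A_2^4\subset(\mathsf A_2^*/\mathsf A_2)^4=\mathbb F_3^4$$
is a self-dual code, because $L$ is unimodular. Its nonzero words therefore have weight three. So every $2\times2$ minor of a generator matrix of $C$ is $\pm1$.

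For $i\neq j$ we have $(g_i-1)(g_j-1)=0$. If $v\in L$ has components $v_i\in\mathsf A_2^*$, then
$$(g_i-1)^2v=-3g_iv_i\equiv-3v_i\pmod{3L}.$$
Hence, after tensoring with $\Bbbk$, the operator $u_\alpha^2$ is the composite
$$L/3\twoheadrightarrow C\xrightarrow{\ (c_i)\mapsto(\alpha_i^2c_i)\ }\mathbb F_3^4/C\overset{-3}{\hookrightarrow}L/3 .$$
Its rank is that of the bilinear form $\sum_i\alpha_i^2c_ic_i'$ on $C\otimes\Bbbk$. By the Cauchy–Binet formula, this form has determinant
$$\sum_{i<j}\alpha_i^2\alpha_j^2 .$$
Every hyperplane in $\mathbb F_3^4$ contains a vector with exactly two nonzero coordinates. The determinant equals $1$ at such a vector, so it has no $\mathbb F_3$-linear factor. ∎

**Theorem 3.5.** *The reflection representation of an irreducible Weyl group is realizable in types $\mathsf A_n,\mathsf B_n,\mathsf C_n,\mathsf D_n$ and $\mathsf G_2$. It is not realizable at $2$ in types $\mathsf F_4,\mathsf E_6,\mathsf E_7$ and $\mathsf E_8$.*

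*Proof.* We first give the Moore spectra.

- In type $\mathsf A_n$, take the fiber of $\Sigma^\infty\{0,\dots,n\}_+\to S^0$.
- In types $\mathsf B_n,\mathsf C_n,\mathsf D_n$, the group acts by signed permutations. Apply Proposition 1.2.
- In type $\mathsf G_2$, the group is $S_3\times C_2$. Smash the spectrum for $\mathsf A_2$ with $S^{\sigma-1}$.

The group $W(\mathsf F_4)$ is the symmetry group of the 24-cell, whose vertices are the Hurwitz units. It contains left multiplication by these units. So every stable lattice in a multiple of the reflection representation is a module over the Hurwitz order. Theorem 2.3 applies.

In types $\mathsf E_6,\mathsf E_7,\mathsf E_8$, restrict to $W(\mathsf E_6)$. The representation becomes the sum of the reflection representation of $W(\mathsf E_6)$ and a trivial representation. By Lemma A.1, every lattice in its $m$-th multiple is $2$-adically the sum of $(\mathsf E_6\otimes\mathbb Z_2)^{\oplus m}$ and a trivial lattice. By Lemma 3.4, the rank of $u_\alpha$ is not constant on irrational points. Theorem 2.1 excludes a $2$-adic Moore spectrum. ∎

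**Proposition 3.6.** *The reflection representation of $W(\mathsf E_8)$ is not realizable at $3$.*

*Proof.* By Lemma A.1, every lattice in its $m$-th multiple has $3$-completion $(\mathsf E_8\otimes\mathbb Z_3)^{\oplus m}$. Apply Lemma 3.4 and Theorem 2.1. ∎

### 3.4. Artin representations

**Theorem 3.7.** *For every prime $p$, there is a Galois extension of totally real fields whose Galois group has an absolutely irreducible representation that is not realizable at $p$.*

*Proof.* Theorem 3.1 and Propositions 3.6 and 3.3 provide a group $G$ and such a representation for $p=2$, $p=3$ and $p\ge5$, respectively.

Embed $G$ in a symmetric group $S_n$. By Hilbert irreducibility and weak approximation, there is a totally real $S_n$-extension $F'/\mathbb Q$. Take $F=(F')^G$. ∎

**Remark 3.8.** For these representations, the spectrum $M(\rho)$ in the generalized Quillen–Lichtenbaum conjecture of [EZ] does not exist, even after inverting every prime other than $p$. We make no claim against the conjectured formula in the cases where $M(\rho)$ does exist.

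## 4. Enlarging the Galois group

An Artin representation factors through many finite Galois groups. On passing to a larger one, the detecting subgroups of Section 3 may fail to lift. For finite spectra, Smith theory recovers the obstruction.

**Lemma 4.1.** *Let $P$ be a $p$-group. Let $X$ be a finite $P$-spectrum whose mod $p$ homology is an indecomposable $P$-module $M$ concentrated in one degree. Suppose a normal subgroup $Q$ acts trivially on $M$. Then the mod $p$ homology of the geometric fixed points $\Phi^QX$ is concentrated in one degree, and is isomorphic to $M$ as a $P/Q$-module.*

*Proof.* Geometric fixed points preserve finite spectra and can be taken in stages. By induction, we may assume that $Q$ is central of order $p$. After a shift, $M$ lies in degree zero.

Let $b=F(EP_+,H\mathbb F_p)$. Since $X$ is dualizable, $b\wedge X\simeq F(EP_+,H\mathbb F_p\wedge X)$. Applying the symmetric monoidal functor $\Phi^Q$ gives an equivalence of spectra with $P/Q$-action
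$$(H\mathbb F_p\wedge X)^{tQ}\simeq H\mathbb F_p^{\,tQ}\wedge\Phi^QX.$$

On the left, $\pi_0$ is $\widehat H^0(Q;M)=M$. Each homotopy group of $H\mathbb F_p^{\,tQ}$ is one-dimensional, so $P$ acts trivially on it. On the right, $\pi_0$ is therefore $\bigoplus_iH_i(\Phi^QX;\mathbb F_p)$. Since $M$ is indecomposable, exactly one summand is nonzero. ∎

**Theorem 4.2.** *Let $\rho$ be one of the following representations of a group $G$:*

1. *a faithful exceptional two-dimensional representation over a quadratic field;*
2. *the reflection representation of $W(\mathsf E_6)$ over $\mathbb Q$;*
3. *the representation $\rho_p$ over $\mathbb Q(\zeta)$, with $p\ge5$.*

*Let $G'\to G$ be any surjection of finite groups. Then no lattice in $\rho$ has a Moore spectrum that is a finite $G'$-spectrum.*

*Proof.* Take $p=2$ in the first two cases. Let $L$ be a lattice in $\rho$, and put $M=L/p$.

In each case, there is a $p$-subgroup of $G$ acting on $M$ through an elementary abelian group $A$, such that $M$ violates the conclusion of Theorem 2.1:

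1. The lattice has rank four, so $M\cong N$ as a $Q_8$-module. Take $A=Q_8/Z$. By Lemma A.2, the rank of $u_\alpha$ drops exactly where $\alpha_1^2+\alpha_1\alpha_2+\alpha_2^2=0$. The nonzero solutions are irrational.
2. Use Lemma A.1 and Case I of Lemma 3.4.
3. Use Lemma 3.2.

In each case $M$ is indecomposable over $A$. In case (3) this holds because $M$ is cyclic.

In cases (1) and (2), we have $\operatorname{rad}^2M=0$. The map $u_\alpha\colon M/\operatorname{rad}M\to\operatorname{rad}M$ is given by a square matrix whose determinant is irreducible over $\mathbb F_2$; see Lemma A.2 and (3.1). A nontrivial decomposition of $M$ would put this matrix in block diagonal form. The blocks would be square and of positive size, because the determinant is nonzero. This contradicts irreducibility.

Now suppose $X$ is a finite Moore $G'$-spectrum for $L$. Choose a $p$-subgroup $P\subseteq G'$ mapping onto the $p$-subgroup above, and let $Q=\ker(P\to A)$. By Lemma 4.1, $\Phi^QX$ is an $A$-spectrum with mod $p$ homology $M$ in one degree. This contradicts Theorem 2.1. ∎

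**Remark 4.3.** The results of Section 3 allow arbitrary multiples of $\rho$ and arbitrary actions, for a fixed group. Theorem 4.2 allows the group to grow, for multiplicity one and finite spectra. We do not know what happens when the group and the multiplicity grow together.

## Appendix A. Lattices over orders

### A.1. Simple reductions

**Lemma A.1.** *Let $\mathcal O$ be the ring of integers of a finite extension $K/\mathbb Q_p$. Let $L_1,\dots,L_s$ be $\mathcal O[G]$-lattices whose reductions to the residue field are absolutely simple and pairwise non-isomorphic. Then every $\mathcal O[G]$-lattice in $\bigoplus_i(L_i\otimes K)^{\oplus m_i}$ is isomorphic to $\bigoplus_iL_i^{\oplus m_i}$.*

*Proof.* Consider the map
$$\mathcal O[G]\to\prod_i\operatorname{End}_{\mathcal O}(L_i).$$
It is surjective modulo the maximal ideal of $\mathcal O$, by the density theorem. It is therefore surjective, by Nakayama's lemma. A lattice as in the statement is thus a module over this product of matrix algebras. The claim follows from Morita equivalence. ∎

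### A.2. The Hurwitz order

The ring
$$\mathfrak h=\mathbb Z_2\big\langle\mathbf i,\ \mathbf j,\ \tfrac12(-1+\mathbf i+\mathbf j+\mathbf k)\big\rangle$$
is the maximal order in the quaternion division algebra over $\mathbb Q_2$. Its residue field is $\mathbb F_4$, and a uniformizer $\Pi$ satisfies $\Pi^2\mathfrak h=2\mathfrak h$.

**Lemma A.2.**

1. *Every left $\mathfrak h$-lattice is free. The action of $Q_8$ on its $\mathbb Z_2$-linear dual again extends to $\mathfrak h$.*
2. *With $\mathbb F_4$ acting on the right, $N=\mathfrak h/2$ is an extension of the trivial module $\mathbb F_4$ by itself. It is classified by an injective homomorphism $\ell\colon Q_8/Z\to\mathbb F_4$.*
3. *We have $(\mathbf i-1)N=N^{Q_8}=\ker(\mathbf i-1)=\operatorname{rad}N$.*
4. *For the basis $\mathbf i,\mathbf j$ of $Q_8/Z$, the map $u_\alpha\colon N/\operatorname{rad}N\to\operatorname{rad}N$ has determinant $\alpha_1^2+\alpha_1\alpha_2+\alpha_2^2$.*

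*Proof.* Every left ideal of the domain $\mathfrak h$ is principal, so its lattices are free. The dual of a left lattice is a right lattice. Quaternion conjugation turns it into a left lattice and sends $g\in Q_8$ to $g^{-1}$. This proves (1).

Write $N=\mathbb F_4\oplus\Pi\,\mathbb F_4$. Each $g\in Q_8$ is congruent to $1+\Pi\ell(g)$ modulo $2$, for a homomorphism $\ell$ that is trivial on $Z$. The elements $\mathbf i-1$, $\mathbf j-1$ and $\mathbf k-1$ have reduced norm $2$, so they are uniformizers. Hence $\ell$ is injective on $Q_8/Z$. This proves (2) and (3).

Finally, the map in (4) is multiplication by $\alpha_1\ell(\mathbf i)+\alpha_2\ell(\mathbf j)$ on $\mathbb F_4\otimes_{\mathbb F_2}\Bbbk$. Its determinant is the norm form of $\mathbb F_4/\mathbb F_2$. ∎
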